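# Spatiotemporal Causal Inference without Unconfoundedness: Optimal Confidence Intervals under Spillover, Carryover, and Hidden Confounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can an observational study measure its own confounding? With a binary treatment it cannot. We show that the answer changes when the treatment is a pattern of geolocated events. From a single time series of $T$ maps, we construct finite-sample confidence intervals for total, direct, and indirect effects that remain valid under unmeasured confounding and a misspecified propensity score. Spillover and carryover may have any reach. The intervals use no instrument, proxy, or sensitivity parameter. They require either that events are Poisson given the hidden variables, with some spatial regularity, or that the error in the modeled event rate is Hölder continuous. Their length is of order $\Delta+r_T$, where $\Delta$ is the unknown size of that error and $r_T$ is an explicit rate, as fast as $T^{-1/4}$. Matching lower bounds show that this length is optimal. We also derive the sharp one-period identified set and the exact cost of spatial aggregation.

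## 1 Introduction

Causal inference with event data can now accommodate unrestricted spillover and carryover. Papadogeorgou et al. (2022) defined the effects of stochastic interventions on point patterns, and Zhou et al. (2024) added effect heterogeneity. Mukaigawara et al. (2025) added mediation and applied the framework to airstrikes in Vietnam and Afghanistan. All three studies assume unconfoundedness: given the recorded history, strikes are unrelated to potential outcomes.

This assumption is hard to defend, because commanders act on intelligence that researchers never see. The usual remedy is a sensitivity analysis (Rosenbaum 2002), which reports how much confounding a finding can withstand but cannot say how much is present. The findings of Mukaigawara et al. withstand bias factors of 1.15 to 1.25, no larger than the benchmarks of at least half of the covariates they examine. Other point-process methods assume exchangeability (Kresin et al. 2026) or require an instrument (Jiang et al. 2023).

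For a binary treatment the difficulty is unavoidable. If confounding is unrestricted, a valid interval cannot shrink even when no confounding is present (Manski 1990; see also Ma et al. 2026).

Event data contain additional information. A hidden variable that raises the rate of strikes somewhere also raises the chance that two strikes occur there together. Confounding that acts through rates therefore produces overdispersion, and overdispersion bounds the bias. We turn this observation into a minimax theory of inference.

The closest earlier work concerns multiple treatments. Wang and Blei (2019) proposed learning about confounders from dependence among treatments, and D'Amour (2019) showed that this does not identify effects. Zheng et al. (2021) showed that an identified factor model can still bound the bias, with the extremes attained under perfect dependence between confounder and outcome. We borrow that idea in Theorem 3. Our confounder, however, has no fixed dimension or distributional form, and it may react to the entire past.

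We also use two classical ideas. Overdispersion measures latent heterogeneity (Greenwood and Yule 1920; Cox 1983). Estimating a squared error yields adaptive confidence sets, subject to limits set by nonparametric testing (Li 1989; Ingster and Suslina 2003; Robins and van der Vaart 2006).

We make three contributions. First, we construct intervals that are valid without unconfoundedness and that shrink at a polynomial rate when it happens to hold. To our knowledge, these are the first such intervals for point-process treatments. Second, we prove that their length is optimal, including in a model with no Poisson assumption. Third, we characterize what is identified under confounding and what is lost when events are aggregated into panels.

## 2 Methodological Framework

This section gives an overview. Formal assumptions, theorems, and proofs appear in the Supplementary Information (SI).

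### 2.1 Causal Estimands

In period $t=1,\dots,T$ we observe a treatment point pattern $W_t$ and an outcome $Y_t=Y_t(\overline W_t)$, where $\overline W_t=(W_1,\dots,W_t)$. Potential outcomes lie in $[0,1]$; an example is a rescaled count of attacks in a region. They may depend on every earlier event at every location.

A stochastic intervention $F$ draws treatments from a Poisson process with intensity $h$ for $L$ consecutive periods. With $n=T-L+1$, the estimand of Mukaigawara et al. is
$$
\theta_T=\frac1n\sum_{t=L}^T\int Y_t(\overline W_{t-L},w_{t-L+1},\dots,w_t)\,F(dw_{t-L+1})\cdots F(dw_t).
$$
A mediator such as civilian harm is a mark on each event, so $h$ also specifies the mediator intervention. Total, direct, and indirect effects are differences of two such estimands, and a union bound gives intervals for them. Our results therefore allow hidden confounding of the mediator as well.

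### 2.2 Identification, Estimation, and Inference

Let $\lambda_t$ be the true treatment intensity given the observed history and all hidden variables. Let $\mu_t$ be the researcher's working intensity, fitted by any method to earlier data. The quantity
$$
\Delta^2=\frac1T\sum_{t=1}^T\mathbb E\int(\lambda_t-\mu_t)^2
$$
combines confounding, misspecification, and estimation error. It is unknown, and we do not assume that it is small. We consider two models.

- **Poisson model.** Given the hidden variables, $W_t$ is Poisson. Expected outcomes are $\alpha$-Hölder in the location of each event, and the intensity error is $\beta$-Hölder. An exponent of zero imposes no smoothness. This is the treatment specification of Mukaigawara et al. with hidden covariates added.
- **Feedback model.** Events carry timestamps and may excite or inhibit later events in unknown ways. The intensity error is $\beta$-Hölder in space and time. Outcomes are unrestricted.

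Neither model assumes stationarity, mixing, or positivity of $\lambda_t$.

We keep the inverse probability weighting estimator. With $q_t=h/\mu_t$,
$$
\omega_t=e^{\int(\mu_t-h)}\prod_{x\in W_t}q_t(x),\qquad 
\widehat\theta=\frac1n\sum_{t=L}^TY_t\prod_{s=t-L+1}^t\omega_s .
$$
For each period we compute a statistic $\psi_t$ that measures overdispersion on a grid (SI Section A.3). Let $\bar\psi_+$ be the positive part of its time average. The interval is
$$
I=\widehat\theta\ \pm\ Z\Big(\Gamma\sqrt{\bar\psi_+}+C\,r_T\Big).\tag{1}
$$
Here $\Gamma$ and $C$ are computable constants. The factor $Z$ is calculated from the weights and equals one when $L=1$. The rate $r_T$ is as follows.

| Model | Regime | $r_T$ |
|---|---|---|
| Poisson | $\alpha>1/2$, any $\beta\ge0$ | $T^{-1/4}$ |
| Poisson | $\alpha=1/2$, any $\beta\ge0$ | $T^{-1/4}(\log T)^{3/4}$ |
| Poisson | $\alpha<1/2$ | $T^{-(\alpha+\beta)/(4\beta+2)}$ |
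| Feedback | $0<\beta\le1$ | $T^{-\beta/(4\beta+4)}$ |

## 3 Theoretical Findings

### 3.1 The Price of Dropping Unconfoundedness

Interval (1) has finite-sample coverage throughout each model, and its expected length is at most a constant times $\Delta+r_T$ (Theorem 1). Neither term can be improved (Theorem 2). In the setting of that theorem, uniformly in $\Delta_0\in[0,1]$,
$$
\inf_{I\text{ valid throughout the model}}\ \ \sup_{\Delta\le\Delta_0}\ \mathbb E|I|\ \asymp\ \Delta_0+r_T .
$$
One interval attains this order for all $\Delta_0$ at once.

For example, suppose that strikes are conditionally Poisson and that expected violence is Lipschitz in their locations. The hidden intensity may then be arbitrarily rough. A researcher who assumes the propensity score is correct reports an interval of length $T^{-1/2}$. One who verifies this from the data pays $T^{-1/4}$. In the Poisson model, shrinking intervals exist if and only if $\alpha+\beta>0$.

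### 3.2 Identification and Aggregation

In the Poisson model, the data identify the distribution of the hidden propensity score. This yields sharp closed-form bounds for one-period interventions. Under positivity and nondegenerate outcomes, the bounds collapse to a point exactly when treatment counts have variance equal to their mean (Theorem 3).

Aggregation removes this information (Theorem 5). With counts on a grid of side $\ell$, the best length at an unconfounded distribution becomes $r_T+\ell^{\alpha+\beta}$. If the panel records only whether each cell was struck and $\beta=0$, valid intervals cannot shrink, however fine the grid.

### 3.3 Threats to Inference

Strikes may cluster for operational reasons, as when one sortie hits several targets. Validity survives this. The Poisson assumption can be replaced by a qualitative condition that events do not repel each other, at the cost of a logarithmic factor (Theorem 4). Clustering widens the interval, since it is counted as possible confounding.

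Some structure is necessary. If the hidden rate may jump arbitrarily at each event, a confounded process can look exactly like a randomized one (SI Section C). Our structural assumptions therefore need a substantive defense, but none of them says that a confounder is absent or weak.

## 4 Practical Guide for Researchers

1. **Retain the events.** Keep locations, multiplicities, marks, and timestamps.
2. **Choose a model.** Use the Poisson model if events within a period arise independently given the hidden state. Use the feedback model if unmodeled reactions are gradual.
3. **Fit sequentially.** Estimate $\mu_t$ without using later data.
4. **Report interval (1).** A poor treatment model lengthens the interval without invalidating it.

## 5 Conclusion

For event-valued treatments, the data can bound unmeasured confounding, and we have determined how precisely. The results have two main limits. The constants are conservative and, like the variance of the weights, can grow exponentially with $L$ and the event rate. Optimality also concerns worst-case length at a given $\Delta$; we do not show that (1) converges to the sharp identified set under fixed confounding.

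# Supplementary Information

## A Formal Methodological Framework

### A.1 Setup

Let $\Omega=[0,1]^2\times\mathcal M$, where $\mathcal M$ is a finite set of marks. Events lie in $\Omega$ in the Poisson model. In the feedback model they lie in $[0,1]\times\Omega$, whose first coordinate is time within the period. Integrals and norms use the uniform probability measure, and $f(Q)=\int_Qf$.

We write $|w|$ for the number of points in $w$, and $|x-y|$ for the maximum-norm distance between locations with the same mark. The partition $\mathcal Q_j$ consists of the $k_j=|\mathcal M|4^j$ cells formed by a dyadic square of side $2^{-j}$ and a mark.

Fix $B\ge2$, $M\ge1$, and an error level $\gamma\in(0,1)$, and let $T\ge\max(3,2L)$. Unless stated otherwise, constants $C$ and those implied by $\lesssim$ depend only on $(\alpha,\beta,B,M,L,\gamma,|\mathcal M|)$. The observed history is $\mathcal H_t$, and $\mu_t$ is an $\mathcal H_{t-1}$-measurable function. We set $0/0=0$.

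### A.2 Assumptions

**Assumption 1 (Hidden history).** There is a filtration $\mathcal G_t\supseteq\mathcal H_t$ such that the function $Y_t(\cdot)$ is $\mathcal G_t$-measurable, and $W_t$ is independent of all potential outcomes given $\mathcal G_{t-1}$.

This alone is no restriction, because $\mathcal G_0$ may contain every potential outcome. We write $\mathbb E_t$ and $\operatorname{Var}_t$ for moments given $\mathcal G_{t-1}$.

**Assumption 2 (Poisson model, $0\le\alpha\le1$, $\beta\ge0$).**

(a) Given $\mathcal G_{t-1}$, $W_t$ is Poisson with intensity $\lambda_t$.

(b) $\int\lambda_t\le B$, $\int\mu_t\le B$, $h\le B$, and $h\le B\mu_t$.

(c) If $\beta>0$, then $q_t(\lambda_t-\mu_t)$ has $\beta$-Hölder norm at most $B$ for each mark.

(d) For $s\le t$, moving one point of $w$ from $x$ to $y$ changes $\mathbb E_s[Y_t(\overline W_{s-1},w,w_{s+1},\dots,w_t)]$ by at most $M|x-y|^\alpha$.

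**Assumption 3 (Feedback model, $0<\beta\le1$).** Given $\mathcal G_{t-1}$, $W_t$ has a conditional intensity $\lambda_t(s,x)$. Both $\lambda_t(s,x)$ and $\mu_t(s,x)$ may depend on the events of period $t$ before time $s$. We have $0\le\lambda_t\le B$, $1/B\le\mu_t\le B$, and $h\le B$. Along every event path, $\xi=\lambda_t-\mu_t$ satisfies
$$|\xi(s,x)-\xi(s',x')|\le B\big(|s-s'|^\beta+|x-x'|^\beta\big).$$

### A.3 Dispersion Statistics

In the **Poisson model**, let
$$J=\Big\lfloor\frac{\log_2T}{4\beta+2}\Big\rfloor,\qquad \rho_j=2^{j(2-4\alpha)/3},\qquad \rho=\sum_{j=0}^J\rho_j .$$
If $\alpha>0$, set $a_j=\min(\rho\,4^{-j\alpha}/\rho_j,\ 2^{-j\alpha})$. If $\alpha=0$, set $a_j=\mathbf 1\{j=J\}$. With $c_j=a_jk_j$, define $\psi_t=\psi_t'+\psi_t''$, where
$$
\psi_t'=e^{2\int(\mu_t-h)}\prod_{x\in W_t}\{2q_t(x)-1\}-2\omega_t+1,
$$
$$
\psi_t''=\sum_{j=0}^Jc_j\sum_{Q\in\mathcal Q_j}\Big[\Big\{\sum_{x\in W_t\cap Q}q_t(x)-h(Q)\Big\}^2-\sum_{x\in W_t\cap Q}q_t(x)^2\Big].
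$$

In the **feedback model**, let $J=\lfloor\log_2T/(4\beta+4)\rfloor$. Cross $4^J$ equal time intervals with $\mathcal Q_J$ to obtain $k=4^Jk_J$ boxes $R$, and define
$$
\psi_t=k\sum_R\big[\{W_t(R)-\mu_t(R)\}^2-W_t(R)\big].
$$

Finally, let $\zeta_{t,s}=\prod_{u=t-L+1}^s\omega_u$, with empty products equal to one. Let $Z_s$ be the sum of $\zeta_{t,s-1}$ over those $t\in\{L,\dots,T\}$ with $t-L<s\le t$. Set $Z=(T\sum_sZ_s^2)^{1/2}/n$. Since $\sum_sZ_s\ge n$, we have $Z\ge1$.

## B Coverage and Length

**Theorem 1 (Inference without unconfoundedness).** *Suppose that Assumption 1 and either Assumption 2 or Assumption 3 hold. There are constants $\Gamma$ and $C$ such that interval (1) satisfies*
$$\Pr(\theta_T\in I)\ge1-\gamma,\qquad \mathbb E|I|\lesssim\Delta+r_T .$$
*In the Poisson model, $\Gamma$ depends only on $\alpha$ and $M$, so the bound $B$ enters (1) only through $Cr_T$.*

### B.1 Reduction to One Period

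Call a $[0,1]$-valued function $v$ of a point pattern *admissible* if moving one point from $x$ to $y$ changes it by at most $M|x-y|^\alpha$. In the feedback model, every measurable $[0,1]$-valued function is admissible.

**Lemma 1.** *Let $r\ge T^{-1/4}$, $m_t=\mathbb E_t\psi_t$, and $\bar m=T^{-1}\sum_tm_t$. Suppose that $m_t\ge0$, $\mathbb E_t\omega_t^2\le C_0$, and*

*(i) $|\mathbb E_t[\omega_tv(W_t)]-\int v\,dF|\le\Gamma_0\sqrt{m_t}+C_0r$ for every admissible $v$;*

*(ii) $\operatorname{Var}_t\psi_t\le C_0Tr^2(r^2+m_t)$.*

*Then (1), with $r$ in place of $r_T$, $\Gamma=\sqrt2\,\Gamma_0$, and $C$ large enough, has coverage at least $1-\gamma$. Its expected length is $\lesssim(\mathbb E\bar m)^{1/2}+r$.*

**Proof.** For $t-L\le s\le t$, let
$$V_{t,s}=\int Y_t(\overline W_s,w_{s+1},\dots,w_t)\,F(dw_{s+1})\cdots F(dw_t).$$
The $t$th summand of $n(\widehat\theta-\theta_T)$ telescopes:
$$
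\zeta_{t,t}Y_t-V_{t,t-L}=\sum_{s=t-L+1}^tX_{t,s},\qquad X_{t,s}=\zeta_{t,s-1}(\omega_sV_{t,s}-V_{t,s-1}).
$$
By Assumption 1,
$$b_{t,s}:=\mathbb E_sX_{t,s}=\zeta_{t,s-1}\Big\{\mathbb E_s[\omega_sv(W_s)]-\int v\,dF\Big\},$$
where $v(w)$ is the average of $\mathbb E_s[Y_t(\overline W_{s-1},w,w_{s+1},\dots,w_t)]$ over $w_{s+1},\dots,w_t\sim F$. This function is $\mathcal G_{s-1}$-measurable and admissible. Condition (i) and Cauchy–Schwarz give
$$
\frac1n\Big|\sum_{t,s}b_{t,s}\Big|\le Z\big(\Gamma_0\sqrt{\bar m}+C_0r\big).\tag{2}
$$

The remainder $R_t=\sum_s(X_{t,s}-b_{t,s})$ is $\mathcal G_t$-measurable and has mean zero given $\mathcal G_{t-L}$. Iterating the bound on $\mathbb E_t\omega_t^2$ shows that $\mathbb ER_t^2\lesssim1$ and $\mathbb EZ^2\lesssim1$. Remainders at least $L$ periods apart are uncorrelated. By Chebyshev's inequality, $|n^{-1}\sum_tR_t|\lesssim T^{-1/2}\le r$ with probability at least $1-\gamma/2$.

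It remains to bound $\bar m$. The inequality of Dubins and Savage (1965) states that martingale differences $d_t$ with conditional variances $v_t$ satisfy
$$\Pr\Big(\sum_{t\le T} d_t\ge a+b\sum_{t\le T} v_t\Big)\le\frac1{1+ab}\qquad(a,b>0).$$
Take $d_t=m_t-\psi_t$, $b=1/(2C_0Tr^2)$, and $a=2/(\gamma b)$. By (ii), with probability at least $1-\gamma/2$,
$$\bar m\le2\bar\psi+(1+8C_0/\gamma)\,r^2 .$$
Together with (2), this proves coverage.

Condition (ii) also gives $\mathbb E(\bar\psi-\bar m)^2\le C_0r^2(r^2+\mathbb E\bar m)$. Hence $\mathbb E\bar\psi_+\lesssim\mathbb E\bar m+r^2$, and Cauchy–Schwarz gives the length bound. ∎

### B.2 Proof of Theorem 1: Poisson Model

Condition on $\mathcal G_{t-1}$, drop the index $t$, and write $r=r_T$.

**Coefficients.** In all three regimes, the choice of $J$ gives
$$
4^J\le T,\qquad 2^{-J(\alpha+\beta)}\lesssim r,\qquad \rho^3\lesssim Tr^4.\tag{3}
$$
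These are the only properties of $J$ that we use. They imply
$$
\sum_ja_j\lesssim1,\qquad \sum_j\frac{c_j^2}{k_j}\lesssim Tr^4,\qquad \sum_{i\le j}c_i\le3c_j,\qquad c_J\lesssim Tr^2.\tag{4}
$$
The first bound is immediate. The second follows from $a_j^24^j\le\rho^2\rho_j$. The third is trivial for $\alpha=0$ and otherwise follows from $c_{j+1}\ge2^{2/3}c_j$. The fourth follows from the second and $k_J\lesssim T$.

Also define $\Lambda=\sum_{j:a_j>0}4^{-j\alpha}/a_j$. It equals one if $\alpha=0$, and is at most $1+(1-2^{-\alpha})^{-1}$ otherwise.

**Mean of the statistic.** Put
$$\nu=q\lambda,\qquad \xi=\nu-h,\qquad \kappa=\exp\int(q-1)(\lambda-\mu),\qquad D_j^2=k_j\sum_{Q\in\mathcal Q_j}\xi(Q)^2 .$$
The identity $\mathbb E\prod_{x\in W}f(x)=\exp\int(f-1)\lambda$ gives $\mathbb E\psi'=(\kappa-1)^2$. It also bounds the second moments of $\omega$ and $\psi'$ by constants.

Let $K(x,y)=q(x)q(y)K_0(x,y)$, where $K_0(x,y)$ is the sum of $c_j$ over the levels $j$ at which $x$ and $y$ share a cell. Summing over ordered pairs of distinct points of $W$,
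$$
\psi''=\sum_{x\ne y}K(x,y)-2\sum_{x}\int K(x,y)\mu(y)\,dy+\iint K\,\mu\otimes\mu.\tag{5}
$$
Its mean is $\iint K\,(\lambda-\mu)^{\otimes2}$. Therefore
$$m=(\kappa-1)^2+\sum_ja_jD_j^2 .$$
We have $|\log\kappa|\le B\|\lambda-\mu\|_1\le2B^2$ and $D_j\le\|\xi\|_2\le B\|\lambda-\mu\|_2$. Hence $\mathbb E\bar m\lesssim\Delta^2$.

**Bias.** Write $P_\nu$ for the Poisson law with intensity $\nu$. Expanding over the number of points gives $\mathbb E[\omega v]=\kappa\int v\,dP_\nu$. Differentiating the same series along $h+u\xi$ gives the Poisson perturbation formula (Last and Penrose 2017, Chapter 19):
$$
\int v\,dP_\nu-\int v\,dF=\int\phi\,\xi,\qquad 
\phi(x)=\int_0^1\!\!\int\{v(w+\delta_x)-v(w)\}\,P_{h+u\xi}(dw)\,du .
$$
Thus the bias is at most $|\kappa-1|+|\int\phi\xi|$, where $|\phi|\le1$ and $|\phi(x)-\phi(y)|\le M|x-y|^\alpha$.

Let $E_j$ denote averaging over the cells of $\mathcal Q_j$, so that $\|E_j\xi\|_1\le D_j$. We claim that
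$$
\|\xi\|_1\le2D_J+C2^{-J\beta}.\tag{6}
$$
For $\beta=0$ this holds because $\|\xi\|_1\le2B^2$. For $\beta>0$, the polynomials of degree below $\beta$ form a finite-dimensional space. So there is $j_0$ such that $\|p\|_1\le2\|E_{j_0}p\|_1$ for all of them. If $J\ge j_0$, approximate $\xi$ on each cell of $\mathcal Q_{J-j_0}$ by a Taylor polynomial, with uniform error $C2^{-J\beta}$. Applying the rescaled inequality on each cell gives (6). If $J<j_0$, enlarge $C$.

If $\alpha=0$, then $|\int(E_J\phi)\xi|\le D_J$. If $\alpha>0$, telescope $E_J\phi$ using $|E_0\phi|\le1$ and $|E_j\phi-E_{j-1}\phi|\le2M2^{-j\alpha}$. This gives $|\int(E_J\phi)\xi|\le2M\sum_j2^{-j\alpha}D_j$. In both cases $|\phi-E_J\phi|\le M2^{-J\alpha}$. By (3) and (6),
$$\Big|\int\phi\,\xi\Big|\le4M\sum_{j:a_j>0}2^{-j\alpha}D_j+Cr .$$
Cauchy–Schwarz now gives (i) for any $\Gamma_0^2\ge1+16M^2\Lambda$.

**Variance.** The variance formula for Poisson U-statistics (Last and Penrose 2017, Chapter 12), applied to (5), reads
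$$
\operatorname{Var}\psi''=4\int\Big\{\int K(x,y)(\lambda-\mu)(y)\,dy\Big\}^2\lambda(x)\,dx+2\iint K^2\,\lambda\otimes\lambda .
$$
The inner integral equals $q(x)\sum_jc_j\xi(Q_j(x))$, where $Q_j(x)$ is the level-$j$ cell containing $x$. By Cauchy–Schwarz and (4), its square is at most $3B^2c_Jm$.

Because the cells are nested, (4) also gives $K_0(x,y)^2\le6\sum_jc_j^2\,\mathbf 1\{Q_j(x)=Q_j(y)\}$. Using $\nu(Q)^2\le2h(Q)^2+2\xi(Q)^2$,
$$
\iint K^2\,\lambda\otimes\lambda\le6B^2\sum_jc_j^2\sum_{Q\in\mathcal Q_j}\nu(Q)^2
\lesssim\sum_j\frac{c_j^2}{k_j}+c_Jm\lesssim Tr^2(r^2+m).\tag{7}
$$
Since $\operatorname{Var}\psi'\lesssim1\le Tr^4$, condition (ii) holds and Lemma 1 applies. ∎

### B.3 Proof of Theorem 1: Feedback Model

Again condition on $\mathcal G_{t-1}$. Now $\xi=\lambda-\mu$, $r=r_T\asymp2^{-J\beta}$, and $k\lesssim Tr^4$.

We use two standard facts about conditional intensities (Brémaud 1981). A process with intensity at most $B$ can be realized as a subset of a rate-$B$ Poisson process. Its law $P_\lambda$ has density $e^{\int(1-\lambda)}\prod_{z\in W}\lambda(z)$ relative to the unit Poisson law. Since $u\log u-u+1\le(u-1)^2$, the second fact gives
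$$
\mathrm{KL}(P_\lambda\|P_\mu)=\mathbb E\int\Big(\lambda\log\frac\lambda\mu-\lambda+\mu\Big)\le\mathbb E\int\frac{(\lambda-\mu)^2}{\mu}.\tag{8}
$$

**Mean of the statistic.** Fix a box $R=(s_0,s_1]\times Q$. Let $e_R$ be the average of $\xi(s_0,\cdot)$ over $Q$, which is determined by the events up to $s_0$. Let $X(s)=(W-\mu)((s_0,s]\times Q)$. Integration by parts gives $X(s_1)^2-W(R)=2\int X(s-)\,dX(s)$. Therefore
$$\mathbb E\{X(s_1)^2-W(R)\}=2\,\mathbb E\int_{s_0}^{s_1}X(s)\,\xi(s,Q)\,ds .$$
Since $s_1-s_0=4^{-J}$, we have $\xi(s,Q)=\{e_R+O(r^2)\}/k_J$ on every path. It follows that
$$\mathbb E\{X(s)\mid\text{events up to }s_0\}=(s-s_0)\{e_R+O(r^2)\}/k_J .$$
Also $\mathbb E|X(s)|\le2B/k$. Substituting these bounds,
$$\mathbb E\{X(s_1)^2-W(R)\}=k^{-2}\{\mathbb Ee_R^2+O(r^2)\}.$$

Let $e$ be the function equal to $e_R$ on each box. Then $\mathbb E\psi=\mathbb E\|e\|_2^2+O(r^2)$, and $\|\xi-e\|_\infty\lesssim r$. Add a large constant multiple of $r^2$ to $\psi$; this changes (1) only through $C$. We obtain
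$$
0\le m\lesssim\mathbb E\|\xi\|_2^2+r^2,\qquad(\mathbb E\|\xi\|_2^2)^{1/2}\le\sqrt m+Cr .\tag{9}
$$

**Bias.** We have $\omega=dF/dP_\mu\le e^BB^{2|W|}$, so $\omega$ has bounded second moments under both $P_\lambda$ and $P_\mu$. By Cauchy–Schwarz,
$$
\Big|\int\omega v\,d(P_\lambda-P_\mu)\Big|^2\le2\int\omega^2\,d(P_\lambda+P_\mu)\int\big(\sqrt{dP_\lambda}-\sqrt{dP_\mu}\big)^2\lesssim\mathrm{KL}(P_\lambda\|P_\mu).
$$
With (8) and (9), this gives (i).

**Variance.** The statistic equals $k\sum_RW(R)\{W(R)-1\}$ plus terms bounded by $C(1+|W|)$. The first term increases with $W$. Under a rate-$B$ Poisson process it has mean $B^2$ and variance $2B^2k+4B^3$. Hence $\mathbb E\psi^2\lesssim k\lesssim Tr^4$, which gives (ii). Lemma 1 and (9) complete the proof. ∎

## C Optimality

Let $P_0$ be a randomized experiment with no effect. Under $P_0$, the $W_t$ are independent unit Poisson processes, and the outcomes are independent fair coins that do not depend on treatment.

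**Theorem 2 (Lower bounds).** *In either model, let $\gamma\le1/10$, $\mu_t\equiv1$, and $h\equiv h_0\in(0,B]$. Constants may also depend on $h_0$. For all large $T$, every interval $I$ with coverage at least $1-\gamma$ throughout the model satisfies*
$$
\mathbb E_{P_0}|I|\gtrsim r_T,\qquad\sup_{P:\,\Delta\le\Delta_0}\mathbb E_P|I|\gtrsim\Delta_0+r_T\quad\text{for all }\Delta_0\in[0,1].
$$

**Proof.** We compare two laws $P,P'$ with independent and identically distributed periods. Under each, $\theta_T$ is an average of $n$ independent $[0,1]$-valued variables. It is therefore within $\sqrt{5/n}$ of its mean, $\theta$ or $\theta'$, with probability at least $0.95$.

Suppose that the two laws of the observed data are within total variation distance $1/4$. Under $P$, the interval then meets both neighborhoods with probability at least $0.85+0.60-1$. Thus
$$
\mathbb E_P|I|\ge0.45\big(|\theta-\theta'|-2\sqrt{5/n}\big).\tag{10}
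$$
Since $r_T\ge T^{-1/4}$, the subtracted term will be negligible.

**A confounded alternative.** Choose a sufficiently smooth tensor-product wavelet with compact support (Daubechies 1992). After a dyadic rescaling, it gives a function $\Psi_Q$ for each dyadic square $Q$. This function is supported in $Q$, has integral zero, and satisfies $\int\Psi_Q^2=4^{-j}$ at level $j$. The functions are mutually orthogonal and uniformly bounded. Marks are ignored throughout this proof.

Fix a set of levels $\mathcal J$, amplitudes $\epsilon_j$, and a small constant $c>0$. Let $\eta_j=c2^{-j\alpha}$. In each period draw independent hidden signs $\sigma_Q$, include them in $\mathcal G_{t-1}$, and set
$$
\lambda_\sigma=1+\sum_{j,Q}\epsilon_j\sigma_Q\Psi_Q,\qquad 
g_\sigma=\sum_{j,Q}\eta_j\sigma_Q\Psi_Q,\qquad 
b=\sum_{j,Q}\epsilon_j\eta_j\Psi_Q^2 .
$$
The sums run over $j\in\mathcal J$ and squares $Q$ of level $j$. Let $y_\sigma(w)=\frac12+g_\sigma(x)-b(x)$ if $w$ is a single point at location $x$, and $y_\sigma(w)=\frac12$ otherwise. The potential outcomes are $Y_t(\overline w_t)=\mathbf 1\{U_t\le y_\sigma(w_t)\}$, with $U_t$ uniform and independent of $(\mathcal G_{t-1},W_t)$.

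Given a single point at $x$, the posterior of $\sigma$ is proportional to $\lambda_\sigma(x)$. The posterior mean of $g_\sigma(x)$ is therefore $b(x)$. Hence the observed outcome is a fair coin independent of $W_t$, exactly as under $P_0$. The estimand, however, has mean
$$
\frac12-h_0e^{-h_0}\sum_{j\in\mathcal J}\epsilon_j\eta_j.\tag{11}
$$

**Poisson model.** Take $\mathcal J=\{0\}$ if $\alpha>1/2$, $\mathcal J=\{0,\dots,J\}$ if $\alpha=1/2$, and $\mathcal J=\{J\}$ if $\alpha<1/2$. Set
$$\epsilon_j=c\,2^{j/2}(T|\mathcal J|)^{-1/4}.$$
Then $\sum_j\epsilon_j2^{j\beta}\lesssim c$. For small $c$, we therefore have $|\lambda_\sigma-1|\le1/2$, and Assumption 2(a)–(c) holds.

The level-$j$ part of $g_\sigma-b$ is bounded by $C\eta_j$ and has Lipschitz constant $C\eta_j2^j$. Moreover,
$$\sum_{j\in\mathcal J}\eta_j\min(1,2^j|x-y|)\lesssim c|x-y|^\alpha,\qquad\sum_{j\in\mathcal J}\eta_j\lesssim c .$$
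Thus $y_\sigma\in[0,1]$ and Assumption 2(d) holds.

Let $\sigma'$ be an independent copy of $\sigma$. The one-period chi-square divergence from $P_0$ satisfies
$$
1+\chi^2=\mathbb E\exp\int(\lambda_\sigma-1)(\lambda_{\sigma'}-1)=\prod_{j\in\mathcal J}\cosh(\epsilon_j^24^{-j})^{4^j}\le e^{c^4/(2T)} .
$$
Over $T$ periods the total variation distance is at most $1/4$ for small $c$. The gap in (11) is of order
$$(T|\mathcal J|)^{-1/4}\sum_{j\in\mathcal J}2^{j(1/2-\alpha)}\asymp r_T .$$
Now (10) gives the first claim.

**Feedback model.** Here gradual feedback conceals most of the overdispersion. Take $\mathcal J=\{J\}$, $\epsilon=\epsilon_J=c2^{-J\beta}$, and $\eta_J=c$. Let $(s_Q,x_Q)$ be the first event in square $Q$, and replace the intensity on $Q$ by
$$
\lambda(s,x)=1+\epsilon\{\sigma_Q-A_Q(s)\}\Psi_Q(x),\qquad 
A_Q(s)=\epsilon\,\Psi_Q(x_Q)\min\{1,4^J(s-s_Q)_+\},
$$
with $A_Q=0$ until that event. The spatial Hölder constant is $\lesssim\epsilon2^{J\beta}=c$, and the temporal one is $\lesssim\epsilon^24^{J\beta}=c^2$. So Assumption 3 holds.

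The total rate in $Q$ is always $4^{-J}$, so event times and the absence of events carry no information about $\sigma$. In particular, the posterior given a single point is unchanged. The observed outcome is still an independent fair coin, and the gap in (11) is of order $2^{-J\beta}\asymp r_T$.

Let $\pi_Q(s)$ be the posterior mean of $\sigma_Q$ given the events before $s$, and let $N$ be the number of those events in $Q$. The intensity given the observed past is $1+\epsilon\{\pi_Q(s)-A_Q(s)\}\Psi_Q(x)$. There are three cases.

- If $N=0$, then $\pi_Q=A_Q=0$.
- If $N=1$, then $\pi_Q=\epsilon\Psi_Q(x_Q)$. The difference $\pi_Q-A_Q$ is $O(\epsilon)$, and it vanishes unless the event occurred in the last $4^{-J}$ time units. That has probability at most $16^{-J}$.
- If $N\ge2$, then $|\pi_Q-A_Q|\lesssim\epsilon N$, since each event moves the log odds by $O(\epsilon)$. Also $\mathbb E[N^2;N\ge2]\lesssim16^{-J}$.

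Hence $\mathbb E(\pi_Q-A_Q)^2\lesssim\epsilon^216^{-J}$. By (8), the one-period divergence from $P_0$ is $\lesssim\epsilon^416^{-J}\lesssim c^4/T$. Pinsker's inequality and (10) give the first claim.

**The term $\Delta_0$.** We may assume that $\Delta_0\ge r_T$. In either model, take $\mathcal J=\{0\}$, $\epsilon_0=c\Delta_0$, $\eta_0=c$, and no feedback. Compare this law with the one that has the same treatments and $y_\sigma\equiv\frac12$. Both have $\Delta=c\Delta_0$, and their observed laws coincide. The gap in (11) is of order $\Delta_0$, so (10) finishes the proof. ∎

Continuity in time cannot be dropped. In the feedback construction, take $J=0$ and set $A_Q=\pi_Q$, defined recursively from one event to the next. The observed law is then exactly $P_0$, while the gap in (11) is a positive constant.

## D Sharp Identification

Consider one period of the Poisson model with $L=1$ and $\alpha=\beta=0$, conditional on the observed history. The target is $\theta=\mathbb E\int Y(w)F(dw)$. Let $\Pi$ be the law of $\lambda$, and define
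$$p_\lambda(w)=e^{1-\int\lambda}\prod_{x\in w}\lambda(x),\qquad p(w)=\int p_\lambda(w)\,\Pi(d\lambda),\qquad R=\frac{p(W)}{p_\lambda(W)} .$$
Write $Y_w^\uparrow$ and $R_w^\uparrow$ for the quantile functions of $Y$ and $R$ given $W=w$.

**Theorem 3 (Identified set).** *Suppose that $h>0$ and that, with probability one, $\lambda>0$ almost everywhere. The law of $(W,Y)$ determines both quantile functions. The values of $\theta$ compatible with it form the interval*
$$
\Big[\int\!\!\int_0^1Y_w^\uparrow(u)R_w^\uparrow(1-u)\,du\,F(dw),\ \ \int\!\!\int_0^1Y_w^\uparrow(u)R_w^\uparrow(u)\,du\,F(dw)\Big].
$$
*If $Y$ given $W=w$ is nondegenerate for almost every $w$, this interval is a point if and only if $\operatorname{Var}W(Q)=\mathbb EW(Q)$ for every dyadic cell $Q$. In that case unconfoundedness holds.*

**Proof.** The law of a Cox process determines the law of its directing measure (Last and Penrose 2017, Chapter 13). Thus $\Pi$ is identified, as is the posterior $p_\lambda(w)\Pi(d\lambda)/p(w)$ and hence $R_w^\uparrow$.

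Bayes' rule gives $\mathbb E[RY\mid W=w]=\mathbb EY(w)$ and $\mathbb E[R\mid W=w]=1$. The expected product of two variables with given marginals is largest under the comonotone coupling and smallest under the countermonotone one. This gives the bounds.

To attain them, draw $\lambda\sim\Pi$ and an independent uniform $U$, and then draw $W\sim P_\lambda$. Let $G_w$ be the distribution function of $R$ given $W=w$. With $R_w=p(w)/p_\lambda(w)$, put
$$V_w=(1-U)\,G_w(R_w-)+U\,G_w(R_w).$$
Given $W=w$, the variable $V_w$ is uniform and $R=R_w^\uparrow(V_w)$. The potential outcomes $Y(w)=Y_w^\uparrow(V_w)$ reproduce the observed law and attain the upper bound. Using $1-V_w$ attains the lower bound. Choosing between the two with an independent hidden coin attains every value between them.

For each $w$, the difference between the two inner integrals is
$$\frac12\int_0^1\{Y_w^\uparrow(u)-Y_w^\uparrow(1-u)\}\{R_w^\uparrow(u)-R_w^\uparrow(1-u)\}\,du .$$
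The integrand is nonnegative, and the integral is positive exactly when both variables are nondegenerate. So the interval is a point if and only if $R=1$ almost surely, that is, if and only if $\lambda$ is nonrandom. Since $\operatorname{Var}W(Q)-\mathbb EW(Q)=\operatorname{Var}\lambda(Q)$, this is the stated condition. A nonrandom $\lambda$ makes $W$ independent of the potential outcomes. ∎

## E Clustered Treatments

Call a point process $W$ with mean intensity $\lambda$ *nonrepulsive* if
$$
\mathcal D(g):=\mathbb E\sum_{x\in W}g(x,W-\delta_x)-\int\mathbb Eg(x,W)\,\lambda(x)\,dx\ \ge\ 0
$$
for every $g\ge0$ that increases when points are added to its second argument and for which both terms are finite. The Mecke equation gives equality for Poisson processes. Applied to the Poisson process of clusters, it gives the inequality for every Poisson cluster process.

**Theorem 4 (Nonrepulsive treatments).** *Replace Assumption 2(a) by the following: given $\mathcal G_{t-1}$, $W_t$ is nonrepulsive with mean intensity $\lambda_t$, and $\mathbb E_t(2B)^{2|W_t|}\le B'$. Replace $\psi_t'$ by $(|W_t|-\int\mu_t)^2-|W_t|$ and $r_T$ by $r_T\log T$. Then (1) has coverage at least $1-\gamma$, with $\Gamma$ and $C$ now depending on $B$ and $B'$. If treatments are in fact conditionally Poisson, its expected length is $\lesssim\Delta+r_T\log T$.*

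**Proof.** We use the notation of Section B.2, with $r=r_T$. The new statistic has the form (5) with kernel $K_1=1+K$.

Let $\lambda^{(2)}$ be the second factorial moment measure of $W$. Taking $g(x,w)=\sum_{y\in w}f(x,y)$ with bounded $f\ge0$ shows that $\tau=\lambda^{(2)}-\lambda\otimes\lambda$ is a nonnegative measure. Let $e$ be its total mass. Then
$$
m=d^2+\int K_1\,d\tau\ \ge\ d^2+e,\qquad d^2=\Big\{\int(\lambda-\mu)\Big\}^2+\sum_ja_jD_j^2 .
$$

**Bias.** We have $\log\kappa=\int\xi-\int(\lambda-\mu)$ and $|\int\xi|\le D_j$ for every $j$. Some $a_j$ equals one, so $|\kappa-1|\lesssim d$. By Section B.2, the bias under $P_\lambda$ is $\lesssim d+r$.

We compare $W$ with $P_\lambda$ by interpolation, in the spirit of Barbour and Brown (1992). Form $w^u$ by retaining each point of $w$ with probability $u$ and adding an independent Poisson process of intensity $(1-u)\lambda$. For $f$ with values in $[0,1]$, differentiating in the retention probability and in the Poisson intensity gives
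$$\frac{d}{du}\mathbb Ef(W^u)=\mathcal D(g_u),\qquad g_u(x,w)=\mathbb E\{f(w^u+\delta_x)-f(w^u)\}.$$
Both functions $1+2|w|\pm g_u$ are nonnegative and increasing. Since $\mathcal D(1)=0$ and $\mathcal D(|w|)=e$, we get $|\mathcal D(g_u)|\le2e$.

The law of $W$ is therefore within total variation distance $2e$ of $P_\lambda$. The weight $\omega$ has bounded second moments under both laws. By Cauchy–Schwarz, the two expectations of $\omega v$ differ by $\lesssim\sqrt e$. This proves (i).

**Variance.** By (4), $\int K_1(x,y)\mu(y)\,dy\lesssim1$, so the last two terms of (5) have bounded second moments. For the first term and any $\ell>0$,
$$
\mathbb E\Big(\sum_{x\ne y}K_1\Big)^2\le\ell^2\int K_1^2\,d\lambda^{(2)}+\|K_1\|_\infty^2\,\mathbb E[|W|^4;|W|>\ell].
$$
Here $\|K_1\|_\infty\lesssim Tr^2$, so taking $\ell=C\log T$ makes the last term bounded. By (7) and $\int K_1^2\,d\tau\le\|K_1\|_\infty m$, the integral is $\lesssim Tr^2(r^2+m)$. Thus (ii) holds with $r\log T$ in place of $r$, and Lemma 1 applies. For Poisson treatments, $m=d^2\lesssim\|\lambda-\mu\|_2^2$. ∎

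## F The Limits of Aggregated Designs

**Theorem 5 (Cost of aggregation).** *Consider the Poisson model in the setting of Theorem 2. Let $j\ge1$, possibly depending on $T$.*

*(a) If treatments are recorded only as counts in the cells of $\mathcal Q_j$, the smallest expected length under $P_0$ of a valid interval is of order $r_T+2^{-j(\alpha+\beta)}$.*

*(b) If only the indicators $\mathbf 1\{W_t(Q)>0\}$, $Q\in\mathcal Q_j$, are recorded and $\beta=0$, that length is bounded below by a positive constant independent of $j$ and $T$.*

**Proof.** (a) Replace $J$ by $\min(j,J)$. Since $q_t$ is constant, the interval depends only on the counts. Condition (3) holds with $r=r_T+2^{-j(\alpha+\beta)}$, so Section B.2 gives the upper bound.

Theorem 2 gives the lower bound $r_T$. If the other term is larger, use its construction with $\mathcal J=\{j\}$ and $\epsilon_j=c2^{-j\beta}$. Each $\Psi_Q$ integrates to zero over its cell, so the counts and outcomes have the same law as under $P_0$. The gap in (11) is of order $2^{-j(\alpha+\beta)}$, and (10) applies.

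(b) Order the $k=k_j\ge4$ cells and let $p=1-e^{-1/k}$. In each period, designate each cell a candidate independently with probability $2p$. The hidden variable is the index of the first candidate. Set $\lambda=0$ on earlier cells, $\lambda=k\log2$ on that cell, and $\lambda=1$ on later cells. If there is no candidate, set $\lambda\equiv0$. Then $\int\lambda\le2$.

Given the hidden variable, the indicators are distributed as if each candidate were struck with probability $1/2$. Marginally they are therefore independent Bernoulli$(p)$ variables, as under $P_0$.

Let the potential outcome be a fair coin, except that it equals one when there is no candidate and $w_t$ is nonempty. This combination is never observed, so the recorded data have the same law as under $P_0$. The mean of the estimand rises by
$$\tfrac12(1-2p)^k(1-e^{-h_0})\ \ge\ \tfrac1{32}(1-e^{-h_0}).$$
Inequality (10) completes the proof. ∎
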